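\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\pr}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\ee}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\DeclareMathOperator{\aut}{aut}
\DeclareMathOperator{\emb}{emb}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\Po}{Po}

\title{Thresholds vs.\ expectation thresholds for small graphs: the optimal gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p_c(H)$ and $q_f(H)$ be the threshold and the fractional expectation threshold for $G_{n,p}$ to contain a graph $H$. Dubroff constructed, for every $m\le n$, an $m$-vertex graph with $p_c(H)/q_f(H)=\Omega(\log^{1/2}m)$, and asked whether a graph that is far from spanning can attain the ratio $\log m$ allowed by the fractional Kahn--Kalai theorem. We show that this is impossible for $m\le n^{1/20}$: every such graph satisfies $p_c(H)=O(q_f(H)\log^{1/2}m)$. In this range the largest possible ratio therefore has order exactly $\log^{1/2}m$.
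\end{abstract}

\maketitle

\section{Introduction}

For a graph $H$ with at least one edge and at most $n$ vertices, the \emph{threshold} $p_c(H)$ is the $p$ at which $G_{n,p}$ contains a copy of $H$ with probability $1/2$. Writing $X_F$ and $N(H,F)$ for the numbers of copies of $F$ in $G_{n,p}$ and in $H$, the \emph{fractional expectation threshold} is
\[q_f(H)=\max\{p:\exists\,F\sub H,\ \E_p[X_F]\le N(H,F)/2\}\]
(see \cite{Dub,DKP}). By the theorem of Frankston, Kahn, Narayanan and Park \cite{FKNP},
\begin{equation}\label{KK}
q_f(H)\le p_c(H)=O\big(q_f(H)\log(2e_H)\big).
\end{equation}

Much recent work has gone into replacing $q_f$ on the right of \eqref{KK} by smaller first-moment parameters \cite{PP,DKP,Tran,OAI2}. We are concerned with the other factor, the logarithm. It is needed for perfect matchings, and it can be removed under stronger spread hypotheses \cite{KNP,Spiro}. Dubroff \cite[Theorem 1]{Dub} showed that smallness of $H$ is not enough to remove it: there is $c>0$ such that for every $2\le m\le n$, some $H$ with $v_H=m$ satisfies
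\begin{equation}\label{lower}
p_c(H)>c\,q_f(H)\log^{1/2}m.
\end{equation}
He asked whether the full factor $\log v_H$ can occur when $v_H\le n/2$, and singled out a negative answer as the more interesting possibility. As far as we know, \eqref{KK} has remained the best general upper bound for small graphs. We close the gap between \eqref{KK} and \eqref{lower} for all polynomially small graphs.

\begin{thm}\label{MT}
There is a constant $C$ such that every graph $H$ with at least one edge and $v_H\le n^{1/20}$ satisfies
\[p_c(H)\le C\,q_f(H)\log^{1/2}v_H.\]
Consequently, by \eqref{lower}, uniformly for $2\le m\le n^{1/20}$,
\[\max_{v_H=m}\ \frac{p_c(H)}{q_f(H)}\asymp\log^{1/2}m.\]
\end{thm}

There is no assumption on the degrees or the density of $H$. Since fractional and integral expectation thresholds agree up to a constant factor \cite{OAI1}, the theorem also holds for the integral one.

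Here is the idea. The proof of \eqref{KK} pays a logarithm for each edge of $H$. We orient $H$ and pay one logarithm for the whole out-star of a vertex, which is at most $\log^{1/2}$ per edge when the out-degree is at least two. The edges leaving vertices of out-degree one form a forest, which we embed directly. Both steps incur losses on subgraphs that contain a vertex but only part of its out-star. We choose the orientation so that these subgraphs have room to spare in the inequalities defining $q_f(H)$.

We do not settle Dubroff's question for $n^{1/20}<v_H\le n/2$. We expect Theorem~\ref{MT} to hold there too. The exponent $1/20$ has not been optimized, but our choice of orientation (Lemma~\ref{lem:orient}) relies on $v_H$ being at most a small power of $n$.

\subsubsection*{Usage}
We write $v_H$ and $e_H$ for the numbers of vertices and edges of $H$. An \emph{embedding} of $F$ in $H$ is an injection $V(F)\to V(H)$ taking edges to edges, and $\emb(F,H)=N(H,F)\aut(F)$ is the number of embeddings. Logarithms are natural, $\ee$ is their base, $(a)_j=a(a-1)\cdots(a-j+1)$, and $\Po(\lambda)$ is a Poisson variable with mean $\lambda$. We often use $(a)_j\ge(a/\ee)^j$ for $0\le j\le a$. Asymptotic statements in the proofs refer to $v_H\to\infty$.

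\section{Embedding}\label{sec:emb}

From now on $m=v_H\le n^{1/20}$, $K$ is a sufficiently large absolute constant, and
\[k=\lceil4\log m\rceil,\qquad q=2q_f(H),\qquad p=K\sqrt k\,q.\]
We will show $p_c(H)\le70p$, under the following harmless assumptions.
\begin{enumerate}[label=(\alph*)]
\item $H$ has no isolated vertices. Deleting them preserves $p_c$ and does not increase $q_f$.
\item $m$, and hence $n$, is sufficiently large; in particular $k\le\log n$. For bounded $m$, Theorem~\ref{MT} follows from \eqref{KK}.
\item $p<1/70$. Otherwise there is nothing to prove.
\end{enumerate}

The definition of $q_f$ gives $\E_q[X_F]\ge N(H,F)$ for every $F\sub H$. So for every graph $F$,
\begin{equation}\label{hyp}
\emb(F,H)\le n^{v_F}q^{e_F}.
\end{equation}
We record a rooted version of a packing observation from \cite[Claim 5.1]{DKP}. Suppose $H$ contains $s$ copies of a rooted graph that agree on the $r$ roots and are otherwise disjoint, each copy having $v\ge1$ non-root vertices and $e$ edges meeting them. Applying \eqref{hyp} to their union gives $s!\le n^r(n^vq^e)^s$, whence
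\begin{equation}\label{pack}
s\le\max\{r\log n,\ \ee^2n^vq^e\}.
\end{equation}

Our first tool is a version of \eqref{KK} that charges its logarithm to groups of edges. Consider a finite set of \emph{sites}. Each site $x$ has a probability $\pi_x\in(0,1]$, an integer \emph{capacity} $r_x\ge0$, and its own finite set of \emph{letters}. A \emph{pattern} is a pair $S=(U,E)$, where $U$ is a set of sites and $E$ is a set of letters belonging to sites in $U$. Containment and intersection of patterns are taken coordinatewise. Declare each site $x$ \emph{open} with probability $\pi_x$ and each letter open with probability $p$, all independently. A pattern is open if all its sites and letters are.

\begin{lem}\label{lem:frag}
There is an absolute constant $L$ with the following property. Let $T$ be a random pattern that always has at most $2^{k-1}$ sites, and at most $r_x$ letters at each site $x$. Suppose that for every pattern $S=(U,E)$,
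\begin{equation}\label{beta}
\pr(S\sub T)\le\beta(S):=(kp)^{|E|}\prod_{x\in U}\frac{\pi_x}{Lk(2k)^{r_x}}.
\end{equation}
Then with probability at least $0.9$, some pattern in the support of $T$ is open.
\end{lem}

Our second tool supplies the orientation. Given an orientation of $H$ and an embedding $\psi$ of an (undirected) graph $F$ in $H$, the \emph{defect} $\df(\psi)$ is the number of arcs of $H$ that have their tail in $\psi(V(F))$ but are not images of edges of $F$. Put
\[M=\exp(\log^{0.8}n).\]

\begin{lem}\label{lem:orient}
If $q\le n^{-1/8}$, then $H$ has an orientation with all out-degrees at most $16$, and with no directed cycle consisting of vertices of out-degree one, such that for every graph $F$,
\begin{equation}\label{defect}
\sum_{\psi}M^{\df(\psi)}\le2(\ee n)^{v_F}q^{e_F},
\end{equation}
where the sum is over embeddings of $F$ in $H$.
\end{lem}

These lemmas are proved in Section~\ref{sec:tools}. We first dispose of large and very small $q$, and then turn to the main case.

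\subsection*{Dense graphs}

\begin{proof}[Proof of Theorem~\ref{MT} when $q>n^{-1/8}$]
Define $d>8$ by $nq^d=1$. By \eqref{hyp}, $e_R\le dv_R$ for all $R\sub H$.

Suppose first that $q>(2k)^{-5}$. Two independent uniform copies of $H$ in $K_n$ share exactly $v$ vertices with probability at most $(m^2/n)^v$, and they then share at most $dv$ edges. Since $m^2\le q^{-d/10}$,
\[m^2p^{-d}/n=m^2(q/p)^d\le(\sqrt2/K)^d\le1/3.\]
Hence $\E[X_H^2]/\E[X_H]^2\le\sum_{v\ge0}3^{-v}=3/2$, and $G_{n,p}$ contains $H$ with probability at least $2/3$.

Now suppose $q\le(2k)^{-5}$. As $e_R\le dv_R$ for all $R$, we can orient $H$ with out-degrees at most $r=\lceil d\rceil$ (by Hall's theorem; see \cite{Hak}). Take the vertices of $K_n$ as sites, with $\pi_x=1$ and $r_x=r$, and let the letters at $x$ be the arcs leaving $x$. Let $T$ be a uniformly random copy of the oriented $H$. The graph of open letters is dominated by $G_{n,2p}$, so it suffices to verify \eqref{beta}.

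Let $S$ have $u\ge1$ sites and $yu$ letters. By \eqref{hyp} and $(n)_m\ge n^m/2$,
\[\pr(S\sub T)\le\min\{2q^{yu},(m/n)^u\}.\]
It is thus enough to show
\begin{equation}\label{dense}
\min\{2q^y,m/n\}\le\frac{(kp)^y}{L(2k)^{r+1}}.
\end{equation}
If $y\ge\frac23(r+1)$, this follows from $(kp/q)^y\ge(K^{2/3}k)^{r+1}$. Otherwise $y<\frac23(d+2)$, and
\[m/n\le q^{19d/20}\le (kp)^y\,q^{(17d-80)/60},\]
so we need the last factor to be at most $L^{-1}(2k)^{-d-2}$. For $d\ge24$ it is at most $(2k)^{-(17d-80)/12}\le(2k)^{-d-3}$. For $8<d<24$ it is at most $n^{-1/48}$. Both bounds suffice for large $m$.
\end{proof}

\subsection*{Subcritical forests}

\begin{proof}[Proof of Theorem~\ref{MT} when $np<4$]
Put $p_0=10^5q\le\min\{p,1/n\}$. Since $nq<1$, \eqref{hyp} shows that $H$ is a forest. Suppose a tree $J$ occurs $m_J\ge1$ times as a component of $H$, and let $Y_J$ count the components of $G_{n,p_0}$ isomorphic to $J$. By \eqref{hyp} and $v_J\le2e_J$,
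\[\E[Y_J]\ge\frac{(n)_{v_J}}{\aut(J)}\,p_0^{e_J}(1-p_0)^{nv_J}\ge\tfrac12\,10^{5e_J}\ee^{-2v_J}m_J\ge900^{e_J}m_J.\]
Distinct components are disjoint, so $\E[Y_J(Y_J-1)]\le\E[Y_J]^2(1-p_0)^{-m^2}$. Chebyshev's inequality now gives
\[\pr(Y_J<m_J)\le4\cdot900^{-e_J}+O(m^2/n).\]
There are at most $m$ relevant trees $J$, and at most $4^e$ of them have $e$ edges. So these probabilities sum to less than $1/2$.
\end{proof}

\subsection*{The main case}

For the rest of this section and in Section~\ref{sec:mom}, assume $q\le n^{-1/8}$ and $np\ge4$, and put $\Lambda=\lceil np\rceil$. Orient $H$ as in Lemma~\ref{lem:orient}. If $v$ has out-degree one, call its out-neighbor its \emph{parent}, and call all other vertices \emph{roots}. This defines a rooted spanning forest of $H$. Let $s(w)$ be the number of children of $w$. By \eqref{pack}, $s(w)\le\max\{\log n,\ee^2nq\}$, so
\begin{equation}\label{children}
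\ee\,s(w)/\Lambda\le\log n.
\end{equation}

For a set $V\sub\{1,\dots,n\}$ we use two kinds of sites at each $x\in V$:
\begin{itemize}
\item \emph{star sites} $(x,r)$ for $2\le r\le16$, with probability $1$, capacity $r$, and letters $(x,r,y)$ for $y\in V$;
\item \emph{degree sites} $[x,s]$ for $\Lambda<s\le m$, with probability $\theta_s=(\Lambda/\ee)^s/s!$, capacity $0$, and no letters.
\end{itemize}

\begin{lem}\label{lem:host}
One can couple $G=G_{n,70p}$ with a random set $V$, satisfying $|V|\ge n/2$ w.h.p., so that the following holds given any such $V$. There are uniform random elements $f(x,j)\in V$ (for $x\in V$, $j\ge1$) and states of the sites and letters with the probabilities above, all independent, such that distinct $x,y\in V$ are adjacent in $G$ whenever
\begin{enumerate}[label=(\roman*)]
\item $y=f(x,j)$, where $j\le\Lambda$, or $j\le s$ for some open site $[x,s]$; or
\item some letter $(x,r,y)$ is open.
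\end{enumerate}
\end{lem}

\begin{proof}
On each ordered pair of vertices (loops included), independently place $\Po(8\Lambda/n)$ red arcs, $\Po(2\Lambda/n)$ blue arcs, and $15$ letters, each open with probability $p$. Since $\Lambda\le2np$, the simple graph underlying the arcs and open letters is dominated by $G_{n,70p}$.

Let $V$ be the largest set each of whose vertices sends at least $\Lambda$ red arcs into the set. It is obtained by repeatedly deleting vertices that fail this condition. If $|V|<n/2$, then each of the first $\lceil n/2\rceil$ deleted vertices sends fewer than $\Lambda$ red arcs to the other $\lfloor n/2\rfloor$ vertices. This has probability at most
\[2^n\,\pr(\Po(3\Lambda)<\Lambda)^{n/2}\le2^n\ee^{-0.45\Lambda n}=o(1).\]

The event that $V$ is a given set says that each of its vertices sends at least $\Lambda$ red arcs into it, together with a condition on the red arcs with tails outside it. So given $V$, the red arcs from $x\in V$ into $V$, listed in random order, have independent uniform heads. Use the first $\Lambda$ of these heads for $f(x,1),\dots,f(x,\Lambda)$.

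Next, thin the blue arcs so that each $x\in V$ sends $\Po(\Lambda)$ of them into $V$. Use their heads in random order, followed by auxiliary uniform elements of $V$, for $f(x,\Lambda+1),f(x,\Lambda+2),\dots$. Then $f$ is independent of the numbers of blue arcs. Since $\theta_s\le\pr(\Po(\Lambda)=s)$ for $s>\Lambda$, the degree sites at $x$ can be coupled with the number of blue arcs from $x$ so that this number is at least $s$ whenever $[x,s]$ is open.
\end{proof}

Fix $V$ with $|V|\ge n/2$. Given $f$, define a random map $\phi:V(H)\to V$ as follows. Send the roots to independent uniform elements of $V$. Independently for each $w$, give the children of $w$ distinct, uniformly random \emph{labels} in $\{1,\dots,\max\{\Lambda,s(w)\}\}$, and send the child with label $j$ to $f(\phi(w),j)$.

For injective $\phi$, let $T(\phi)$ be the pattern consisting of
\begin{itemize}
\item the site $(\phi(v),r)$ and the letters $(\phi(v),r,\phi(w))$ for the arcs $v\to w$, for each $v$ of out-degree $r\ge2$;
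\item the site $[\phi(w),s(w)]$, for each $w$ with $s(w)>\Lambda$.
\end{itemize}
If $T(\phi)$ is open, then $\phi$ embeds $H$ in $G$. It remains to arrange \eqref{beta} for typical $f$. Set
\[\mu(S)=\pr(\phi\text{ is injective and }S\sub T(\phi)\mid f).\]
The sites and letters of $T(\phi)$ are indexed by vertices and arcs of $H$, in a way that does not depend on $\phi$. Call a choice $\sigma$ of indices that defines a subpattern a \emph{selection}, and write $\sigma(\phi)$ for this subpattern. There are at most $(2^{17}m)^u$ selections with $u$ sites, and $\beta(\sigma):=\beta(\sigma(\phi))$ does not depend on $\phi$. The next lemma is proved in Section~\ref{sec:mom}.

\begin{lem}\label{lem:mom}
For every selection $\sigma$ with $u\ge1$ sites,
\[\E\big[\mathbf 1_{\{\phi\text{ injective}\}}\,\mu(\sigma(\phi))^k\big]\le\big(8^{-u}\beta(\sigma)\big)^k,\]
where the expectation is over both $f$ and $\phi$.
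\end{lem}

\begin{proof}[Proof of Theorem~\ref{MT} in the main case]
Call $\phi$ \emph{good} if it is injective and $\mu(S)\le\beta(S)/2$ for every nonempty $S\sub T(\phi)$. Generate $\phi$ with parents before children, revealing values of $f$ as needed. Until an image is repeated, each new image is uniform on $V$. So $\phi$ fails to be injective with probability at most $m^2/|V|=o(1)$. By Lemma~\ref{lem:mom} and Markov's inequality, it is injective but not good with probability at most
\[\sum_{u\ge1}(2^{17}m)^u4^{-uk}=o(1).\]
Hence w.h.p.\ $f$ satisfies $\pr(\phi\text{ is good}\mid f)\ge1/2$.

For such an $f$, let $T$ be $T(\phi)$ conditioned on $\phi$ being good. It has at most $2m\le2^{k-1}$ sites. If $S$ is nonempty and $\pr(S\sub T)>0$, then $\pr(S\sub T)\le2\mu(S)\le\beta(S)$. The sites and letters are independent of $f$, so Lemma~\ref{lem:frag} shows that $G$ contains $H$ with probability at least $0.9-o(1)$.
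\end{proof}

\section{The moment bound}\label{sec:mom}

This section contains the proof of Lemma~\ref{lem:mom}. Let $\phi_0,\dots,\phi_k$ be samples of $\phi$ that are independent given $f$. Let $\cE_0$ be the event that $\phi_0$ is injective, and on this event put $S=\sigma(\phi_0)$. For $i\ge1$, let $\cE_i$ be the event that $\phi_i$ is injective and $S\sub T(\phi_i)$. The expectation in the lemma equals $\pr(\cE_0\cap\dots\cap\cE_k)$.

We generate the maps in order, revealing a value of $f$ only when it is needed. In $\phi_i$, a non-root vertex with parent $w$ and label $j$ makes the \emph{query} $(\phi_i(w),j)$. Call the vertex \emph{old} if an earlier map made this query, and \emph{new} otherwise. Let $X_i$ be the union of the images of the earlier maps. Let $\deg_i(y)$ be the number of distinct queries of earlier maps whose answer is $y$, and let $c_i$ be the number of new vertices that $\phi_i$ sends into $X_i$.

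On $\cE_i$ we record how $\phi_i$ reaches $S$. Start with $A_i=\emptyset$, and with $Y_i$ the set of vertices of $V$ appearing in the sites and letters of $S$. Process each $y\in Y_i$ once, including those added along the way: if $\phi_i^{-1}(y)$ is old, with query $(x,j)$, then add $(x,j)$ to $A_i$ and $x$ to $Y_i$. Call the final $A_i$ the \emph{trace}, and let $O_i\sub Y_i$ be the set of answers to its queries. Then $|O_i|=|A_i|$ and $Y_i\sub X_i$. Put
\[b=k^{1/4},\qquad\gamma=\exp(k^{3/4}),\qquad\Xi_i=\gamma^{c_i}\prod_{y\in O_i}\frac b{\deg_i(y)}.\]

We claim that $\prod_{i=1}^k\Xi_i\ge1$ on $\cE_0\cap\dots\cap\cE_k$. Write $J(y)=\deg_{k+1}(y)$. The maps are injective, so every distinct query with answer $y$, other than the first, contributes to some $c_i$. Thus $\sum_y\max\{J(y)-1,0\}\le\sum_ic_i$. Since $J\le b\,\ee^{(J-1)/b}$ for $J\ge1$, and each $y$ lies in at most $k$ of the sets $O_i$,
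\[\prod_i\prod_{y\in O_i}\frac{\deg_i(y)}b\le\exp\Big(\frac kb\sum_y\max\{J(y)-1,0\}\Big)\le\gamma^{\sum_ic_i},\]
as claimed.

It is therefore enough to show, for $1\le i\le k$, that
\begin{equation}\label{step}
\E[\mathbf 1_{\cE_i}\Xi_i]\le8^{-u}\beta(S).
\end{equation}
Here and below we condition on $\phi_0,\dots,\phi_{i-1}$ and their labels.

\begin{proof}[Proof of \eqref{step}]
A possible trace $A$ determines the corresponding sets $Y$ and $O$, and
\[\sum_A2^{-|Y|}\prod_{y\in O}\deg_i(y)^{-1}\le1.\]
To see this, run the procedure defining the trace with random decisions: at each $y$, do nothing with probability $1/2$, and otherwise choose a uniform earlier query with answer $y$ (if there is one). This produces $A$ with probability at least the displayed summand. So it suffices to prove, for each possible $A$, that
\begin{equation}\label{trace}
2^{|Y|}b^{|A|}\,\E\big[\gamma^{c_i}\mathbf 1_{\cE_i\cap\{A_i=A\}}\big]\le8^{-u}\beta(S).
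\end{equation}

Fix $A$ and put $g=|A|$. Let $t$ be the number of letters of $S$, let $t+a$ be the total capacity of its sites, and let $\Theta$ be the product of $\theta_s$ over its degree sites $[y,s]$. Then
\begin{equation}\label{betaS}
\beta(S)=\Theta\,(p/2)^t(2k)^{-a}(Lk)^{-u}.
\end{equation}
Let $R$ be the graph on $Y$ with an edge $xy$ for each letter $(x,r,y)$ of $S$, and an edge joining $x$ to $f(x,j)$ for each $(x,j)\in A$. On the event in \eqref{trace}, $\psi=\phi_i^{-1}|_Y$ is an embedding of $R$ in $H$. The listed edges correspond to distinct arcs of $H$, so
\[e_R=g+t,\qquad v_R\le g+t+u.\]
We split the expectation in \eqref{trace} according to $\psi$, considering only those $\psi$ that can occur. Let $z=z(\psi)$ be the number of $y\in Y\sm O$ for which $\psi(y)$ is not a root. The arcs leaving these $z$ vertices are missing from $\psi(R)$, and so are $a$ arcs leaving vertices of out-degree at least two. Hence
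\begin{equation}\label{defaz}
\df(\psi)\ge a+z.
\end{equation}

\medskip\noindent\emph{The contribution of one $\psi$.}
Let $g_y$ be the number of queries in $A$ with first coordinate $y$. Reveal all labels for $\phi_i$ first. They agree with those prescribed by $A$ and $\psi$ with probability $\prod_{y\in Y}P_y$, where
\[P_y=1/\big(\max\{\Lambda,s(\psi(y))\}\big)_{g_y}\le(\ee/\Lambda)^{g_y}.\]
Now generate the images, parents first, stopping if one is repeated. For $y\in Y\sm O$, the vertex $\psi(y)$ must be a root or new and must land on $y$, which has conditional probability at most $2/n$. These vertices contribute $z$ to $c_i$. Each vertex outside $\psi(Y)$ contributes to $c_i$ with conditional probability at most $|X_i|/|V|\le2km/n$, and $(1+2\gamma km/n)^m\le2$. So the contribution of $\psi$ to the expectation in \eqref{trace} is at most
\begin{equation}\label{onepsi}
2\gamma^z(2/n)^{v_R-g}\prod_{y\in Y}P_y.
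\end{equation}

We need a better bound on $P_y$ when $[y,s]$ is a degree site of $S$. In this case $\psi(y)$ has exactly $s$ children. Of these, $g_y$ lie in $\psi(O)$; say $z_y$ lie in $\psi(Y\sm O)$ and $h_y$ lie outside $\psi(Y)$. By \eqref{children},
\[P_y=\frac{(h_y+z_y)!}{s!}\le h_y!\,s^{z_y}\theta_s(\ee/\Lambda)^s\le h_y!\,\theta_s(\ee/\Lambda)^{g_y+h_y}(\log n)^{z_y}.\]
Write $\mathbf h=(h_y)$, indexed by the degree sites of $S$, and put $h=\sum h_y$ and $\mathbf h!=\prod h_y!$. As $\sum z_y\le z$,
\begin{equation}\label{labels}
\prod_{y\in Y}P_y\le\mathbf h!\,\Theta\,(\ee/\Lambda)^{g+h}(\log n)^z.
\end{equation}

\medskip\noindent\emph{Summing over $\psi$.}
Fix $\mathbf h$, and form $R^+$ from $R$ by attaching $h_y$ new leaves to $y$ for each degree site $[y,s]$ of $S$. Each $\psi$ with this $\mathbf h$ extends in $\mathbf h!$ ways to an embedding of $R^+$ that sends the new leaves to the remaining children. These children have out-degree one, so the extensions have the same defect as $\psi$. Applying \eqref{defect} to $R^+$ and using \eqref{defaz}, we get
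\begin{equation}\label{sumpsi}
\mathbf h!\sum_\psi M^{a+z(\psi)}\le2(\ee n)^{v_R+h}q^{g+h+t},
\end{equation}
where the sum is over the $\psi$ with the given $\mathbf h$.

Every star site has capacity at least $2$, and every degree site $[y,s]$ has $s>\Lambda\ge4$. Hence
\[u\le\frac{t+a}2+\frac{g+h+z}4.\]
Since $k\le\log n$, both $2k(1000Lk)^{1/2}$ and $(1000Lk)^{1/4}\gamma\log n$ are at most $M$. So \eqref{betaS} yields
\begin{equation}\label{compare}
\frac{\Theta\,(\gamma\log n)^z}{\beta(S)}\le1000^{-u}M^{a+z}(2/p)^t(1000Lk)^{t/2+(g+h)/4}.
\end{equation}
Let $\Gamma_{\mathbf h}$ be the total contribution of these $\psi$ to the left side of \eqref{trace}. Combining \eqref{onepsi}--\eqref{compare},
\[\frac{\Gamma_{\mathbf h}}{\beta(S)}\le1000^{-u}\cdot4(4\ee)^{v_R}\ee^h\,b^g\Big(\frac{\ee nq}\Lambda\Big)^{g+h}\Big(\frac{2q}p\Big)^t(1000Lk)^{t/2+(g+h)/4}.\]
Now $nq/\Lambda\le q/p=1/(K\sqrt k)$ and $b^g\le k^{(g+h)/4}$, so the powers of $k$ cancel. Using $v_R\le g+t+u$ and $4(4\ee)^u\le44^u$, we obtain, for a constant $K_1$ depending only on $L$,
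\[\Gamma_{\mathbf h}/\beta(S)\le16^{-u}(K_1/K)^{g+h+t}\le16^{-u}2^{-h},\]
provided $K\ge2K_1$. Finally, $\mathbf h$ has at most $u$ coordinates, so $\sum_{\mathbf h}2^{-h}\le2^u$. This proves \eqref{trace}.
\end{proof}

\section{Fragmentation and orientation}\label{sec:tools}

The proof of Lemma~\ref{lem:frag} follows the fragmentation method of \cite{ALWZ,FKNP}, in the resampling form of \cite{MNSZ}. The difference is that whole sites are removed, and a surviving site may exchange its letters for random ones. This worsens the spread of the letters by $p$ in each round, which is why $kp$ appears in \eqref{beta}. The last step is a one-coordinate-at-a-time comparison in the style of McDiarmid \cite{McD}.

\begin{proof}[Proof of Lemma~\ref{lem:frag}]
Let $W_0,\dots,W_{k-1}$ be independent copies of the random pattern $W$ that contains each site $x$ with probability $\rho_x=\pi_x/k$, and each letter at a chosen site with probability $p$, independently. For $S=(U,E)$ write
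\[w(S)=\pr(S\sub W)=p^{|E|}\prod_{x\in U}\rho_x.\]
Put $\ell_i=2^{k-1-i}$, $\eps_i=20^{-\ell_i}$ and $\alpha_i=\prod_{j<i}(1-\eps_j)^{-1}$. Then $\sum_{i<k}\eps_i<0.1$, and $\alpha_i\le2$ for $i\le k$.

We construct random patterns $T_0=T,T_1,\dots,T_k$, with the law of $T_i$ determined by $W_0,\dots,W_{i-1}$, such that:
\begin{enumerate}[label=(\roman*)]
\item $T_i$ has at most $\ell_i$ sites;
\item for all $S=(U,E)$, $\displaystyle\ \pr(S\sub T_i)\le((k+i)p)^{|E|}\prod_{x\in U}\frac{\alpha_i\rho_x}{L(2k)^{r_x}}$;
\item $T_i$ is obtained from a pattern in the support of $T$ by deleting some sites with their letters, and each deleted site lies, together with its letters, in one of $W_0,\dots,W_{i-1}$.
\end{enumerate}
The step from $i$ to $i+1$ will fail with probability at most $\eps_i$.

Let $\nu$ be the law of $T_i$, and sample $T_i$ independently of $W_i$. Form $T^+$ by adding to $T_i$ each letter at each of its sites with probability $p$. Let $\Omega$ agree with $T^+$ at the sites of $T_i$, and with $W_i$ elsewhere. Given $T_i$, the pattern $\Omega$ is distributed as $W$ conditioned to contain $T_i$. So the law of $\Omega$ has density
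\[Z(\omega)=\sum_{S\sub\omega}\nu(S)/w(S)\]
with respect to that of $W$. In particular, $\pr(Z(\Omega)<\delta)\le\delta$ for every $\delta>0$.

Given $\Omega$, choose $T'\sub\Omega$, taking $T'=S$ with probability $\nu(S)/(w(S)Z(\Omega))$. Say that $T'$ \emph{fails} if it shares more than $\ell_i/2$ sites with $T_i$. Since $\pr(S\sub\Omega\mid T_i)=w(S)/w(S\cap T_i)$,
\[\pr(T'\text{ fails})\le\delta+\delta^{-1}\,\E\sum_S\frac{\nu(S)}{w(S\cap T_i)},\]
where $S$ ranges over the patterns sharing more than $\ell_i/2$ sites with $T_i$. Group the terms according to $S\cap T_i=(U,E)$ and apply (ii). As $1+k+i\le2k$ and $T_i$ has at most $r_x$ letters at $x$, the terms with a given $U$ sum to at most $(2/L)^{|U|}$. Taking $\delta=\eps_i^2/2$ and $L$ large, we get
\[\pr(T'\text{ fails})\le\delta+\delta^{-1}2^{\ell_i}(2/L)^{\ell_i/2}\le\eps_i^2.\]
So with probability at least $1-\eps_i$, the pattern $W_i$ satisfies $\pr(T'\text{ fails}\mid W_i)\le\eps_i$.

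For such a $W_i$, let $T_{i+1}$ be the restriction of $T'$ to the sites it shares with $T_i$, conditioned on $W_i$ and on $T'$ not failing. Then (i) and (iii) hold. This restriction is contained in $T^+$, which is independent of $W_i$ and satisfies
\[\pr((U,E)\sub T^+)\le\sum_{E'\sub E}\pr((U,E')\sub T_i)\,p^{|E\sm E'|}\le((k+i+1)p)^{|E|}\prod_{x\in U}\frac{\alpha_i\rho_x}{L(2k)^{r_x}}.\]
Conditioning on $T'$ not failing costs a factor of at most $(1-\eps_i)^{-1}$. This gives (ii), which is trivial for $U=\emptyset$.

Since $T_k$ is empty, with probability at least $0.9$ some pattern in the support of $T$ has each of its sites, together with the letters there, in some $W_i$. Think of each site as offering a list of letter sets, one for each $W_i$ that contains it. Call the outcome a success if some pattern in the support of $T$ has its letters at each of its sites contained in an offered set.

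Now change the offers one site at a time, so that $x$ offers its set of open letters if it is open, and nothing otherwise. Given the offers at the other sites, either success is certain, or it occurs exactly when $x$ offers a member of a certain family of letter sets. Let $\eta$ be the probability that a $p$-random set of letters at $x$ lies in this family. The success probability is at most $k\rho_x\eta$ before the change, and it equals $\pi_x\eta=k\rho_x\eta$ after. Once all sites are changed, success means that some pattern in the support of $T$ is open.
\end{proof}

For Lemma~\ref{lem:orient} we first prove a bound that gains a power of $n$ for each unit of defect but loses a power of $\log n$ for each vertex. We then interpolate with \eqref{hyp}. Chains of geometrically shrinking subgraphs appear in \cite{Tran}, and high-degree vertices are isolated in a related way in \cite{AHPT,OAI3}. Counting embeddings from a maximal packing is taken from \cite{DKP,Tran}.

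\begin{proof}[Proof of Lemma~\ref{lem:orient}]
Put $D=64\log n$ and define $d$ by $\ee nq^d=1$, so $d\le8.1$. By \eqref{hyp}, $e_R\le8v_R$ for all $R\sub H$, and
\[\Psi(X):=(\ee n)^{|X|}q^{e_{H[X]}}\ge\ee^{|X|}\qquad\text{for all }X\sub V(H).\]

\medskip\noindent\emph{Levels.}
Let $V_0=V(H)$. Given $V_i\ne\emptyset$, let $B$ be the set of vertices of degree more than $D$ in $H[V_i]$, so $|B|\le|V_i|/(4\log n)$. Choose $V_{i+1}$ to minimize $\Psi(X)$ subject to $B\sub X\sub V_i$. Then $\ee^{|V_{i+1}|}\le\Psi(B)\le(\ee n)^{|B|}$, which gives $|V_{i+1}|\le|V_i|/2$. Thus the \emph{levels} $Q_i=V_i\sm V_{i+1}$ partition $V(H)$ into at most $\log n$ parts, each inducing a graph of maximum degree at most $D$.

By minimality of $\Psi(V_{i+1})$, for each $X\sub Q_i$ there are at most $d|X|$ edges inside $X$ or between $X$ and $V_{i+1}$. By the max-flow min-cut theorem, each edge of $H[V_i]$ that meets $Q_i$ can therefore distribute one unit of weight among its ends in $Q_i$, so that no vertex receives more than $d$. Orient every edge away from an end to which it gives weight at least $1/2$. All out-degrees are then at most $16$.

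\medskip\noindent\emph{Counting.}
Fix $F$, and let $N_j$ be the number of its embeddings in $H$ with defect $j$. We claim that
\begin{equation}\label{crude}
N_j\le(\log n)^{3v_F}\,n^{-j/80}\,n^{v_F}q^{e_F}.
\end{equation}
First specify, for each vertex of $F$, the level of its image and its contribution to the defect. There are at most $(17\log n)^{v_F}$ choices. A \emph{piece} is a component of the subgraph of $F$ induced by the vertices assigned to one level. We embed the pieces in decreasing order of level.

Consider a piece at level $i$ with $v$ vertices and total defect $j'$. Let $e$ count the edges of $F$ inside it or joining it to levels greater than $i$. In any embedding with the specified data, these $e$ edges give all their weight to the image of the piece, and each of the $j'$ missing arcs gives it at least $1/2$. So we may assume $e+j'/2\le dv$, that is,
\begin{equation}\label{slack}
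(\ee n)^vq^e\ge q^{-j'/2}\ge n^{j'/16}.
\end{equation}
We show that, given the earlier images, the number of ways to embed the piece is at most
\begin{equation}\label{piece}
(4D)^v(\ee n)^vq^e\,n^{-j'/80}.
\end{equation}
Counting along a spanning tree gives at most $mD^{v-1}$ ways. If $j'\ge1$, this implies \eqref{piece}, by \eqref{slack} and $m\le n^{1/20}$.

If $j'=0$, take a maximal family of embeddings of the piece with pairwise disjoint images, and let $s$ be its size. The piece is adjacent to at most $e\le9v$ earlier vertices, so \eqref{pack} and \eqref{slack} give $s\le9v(\log n)(\ee n)^vq^e$. Every embedding of the piece sends one of its $v$ vertices to one of the $sv$ vertices covered by the family. So there are at most $sv^2D^{v-1}$ embeddings, and \eqref{piece} follows from $v^3\le4^v$.

Multiplying \eqref{piece} over the pieces and summing over the initial choices proves \eqref{crude}.

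\medskip\noindent\emph{Interpolation.}
By \eqref{hyp}, we also have $N_j\le n^{v_F}q^{e_F}$. Take the geometric mean of the two bounds, giving \eqref{crude} the weight $1/(3\log\log n)$. This yields
\[N_j\le(\ee n)^{v_F}q^{e_F}\,n^{-j/(240\log\log n)}\le(\ee n)^{v_F}q^{e_F}(2M^2)^{-j}.\]
Summing over $j$ proves \eqref{defect} with $M^2$ in place of $M$.

It remains to destroy the directed cycles consisting of vertices of out-degree one. These cycles are vertex-disjoint. Reverse one arc $y\to x$ in each, so that $y$ and $x$ have out-degrees $0$ and $2$. No such cycle remains. Suppose a reversed arc counts towards the new defect of an embedding. Then the image contains $x$ but not the whole cycle, so following the original cycle from $x$ leads to an arc that counted towards the old defect. Hence each defect at most doubles, and the new orientation satisfies \eqref{defect}.
\end{proof}

\end{document}
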